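\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\curlyG}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Non-Reconstruction in the Planted Partition Model\\ by Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sparse planted partition model, $n$ vertices are split at random into
two classes, and two vertices are joined with probability $a/n$ if they share
a class and $b/n$ if they do not. Mossel, Neeman and Sly proved that the graph
reveals asymptotically nothing about whether two given vertices share a class
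when $(a-b)^2 \le 2(a+b)$. Their proof reduces the problem to broadcasting on
trees. Shorter proofs by the second moment method were found later, under the
strict inequality.

We prove the whole theorem, including the case of equality, in about a page.
The proof combines Bayes' rule, a bound on binomial coefficients and Jensen's
inequality. It uses no trees and no limit theorems, and it gives an explicit
bound for every $n$ and all edge probabilities. We also give a short proof
that the model and the Erd\H{o}s--R\'enyi graph are mutually contiguous below
the threshold, in which the three-lines theorem replaces small subgraph
conditioning.
\end{abstract}

\section{Introduction}

\subsection{The planted partition problem}

How weak can the cluster structure of a network be before it becomes
impossible to find? The standard setting for this question is the following
random graph, known in statistics as the stochastic block model~\cite{HLL}.

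\begin{definition}[The planted bisection model]
Let $n \ge 2$ and $p, q \in (0,1)$. To sample $(G,\sigma)$ from
$\curlyG(n,p,q)$, choose $\sigma$ uniformly from $\{\pm 1\}^n$. Given
$\sigma$, join the pairs $u<v$ independently, with probability $p$ when
$\sigma_u = \sigma_v$ and $q$ otherwise.
\end{definition}

In the sparse case, $p = a/n$ and $q = b/n$ for fixed $a,b>0$. Decelle,
Krzakala, Moore and Zdeborov\'a~\cite{DKMZ} predicted that the behavior of the
model is governed by
\[
t = \frac{(a-b)^2}{2(a+b)}.
\]
When $t>1$, one can find a partition correlated with
$\sigma$~\cite{Massoulie,MNS2}. When $t \le 1$, one cannot. The latter is the
main theorem of Mossel, Neeman and Sly~\cite{MNS}, and it is our subject.

\subsection{Proofs through trees}

The proof in~\cite{MNS} has three parts. A ball in $G$ is coupled to a labelled
Galton--Watson tree. An approximate Markov property then shows that labels
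outside the ball hardly matter once the labels on its boundary are known.
Finally, the non-reconstruction theorem of Evans, Kenyon, Peres and
Schulman~\cite{EKPS} is applied to the tree. Mossel, Sly and Sohn~\cite{MSS}
gave another proof of the reduction to trees, for any number of classes.
The information-percolation method of Abbe and Boix-Adser\`a~\cite{AB} and
Polyanskiy and Wu~\cite{PW} bypasses this reduction in several related models,
but it does not give the sharp threshold in this one (see~\cite{WX}).

\subsection{Proofs through the second moment}

Neeman and Netrapalli~\cite{NN} and Banks, Moore, Neeman and
Netrapalli~\cite{BMNN} derived non-reconstruction from second moments of
likelihood ratios against an Erd\H{o}s--R\'enyi graph. The two-class version
in the survey of Wu and Xu~\cite{WX} is the simplest earlier proof that we know
of. In this approach one conditions on a few labels and shows that the
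resulting second moments cancel to leading order. This requires their
asymptotics, which come from a central limit theorem and uniform
integrability. The results are stated for $t<1$; at $t=1$ the second moment
diverges.

Our proof belongs to this family, but it needs only a one-sided estimate, and
it can afford to lose any subexponential factor. That is why it is shorter, and
why the critical case requires no extra work.

\section{Our results}

Write $\P_n = \curlyG(n,\frac an,\frac bn)$. Our main purpose is to prove the
following statement, which is Theorem~2.1 of~\cite{MNS} without the hypothesis
$a+b>2$.

\begin{theorem}\label{thm:main}
If $(a-b)^2 \le 2(a+b)$, then for any fixed vertices $u \ne v$,
\[
\P_n(\sigma_u = + \mid G, \sigma_v = +) \to \frac12
\quad\text{in probability.}
\]
\end{theorem}

We obtain it from an inequality that holds for all parameters.

\begin{theorem}\label{thm:finite}
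Let $(G,\sigma) \sim \curlyG(n,p,q)$, and set
\[
t_n = \frac{n(p-q)^2}{(p+q)(2-p-q)}, \qquad
m_{uv} = \E(\sigma_u\sigma_v \mid G).
\]
Then for all $u \ne v$,
\[
\E\, m_{uv}^2 \le 6\max\{t_n-1,\,0\} + \sqrt{\frac{12\log(n+1)}{n}}.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:finite} gives non-reconstruction whenever
$\limsup t_n \le 1$. In particular, the degrees may grow with $n$, and the
threshold may be approached from above.
\end{remark}

Our second result compares $\P_n$ with the Erd\H{o}s--R\'enyi model
$\P_n' = \curlyG(n,\frac{a+b}{2n})$, both viewed as laws of the graph alone.
It contains Theorem~2.4 of~\cite{MNS}. We write
$D(\mu\|\nu) = \sum_G \mu(G)\log\frac{\mu(G)}{\nu(G)}$ for the relative entropy.

\begin{theorem}\label{thm:contiguity}
If $(a-b)^2 < 2(a+b)$, then $D(\P_n\|\P_n')$ and $D(\P_n'\|\P_n)$ stay bounded
as $n\to\infty$. Consequently $\P_n$ and $\P'_n$ are mutually contiguous, and
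no estimator of $(a,b)$ is consistent in this range.
\end{theorem}

We do not revisit the positive result of~\cite{MNS}, on estimating $a$ and $b$
from cycle counts when $t>1$.

\subsection{Proof Techniques}

\subsubsection{Non-Reconstruction}

Let $\tau$ be a sample from the posterior distribution of the labels, and let
$\rho$ be its overlap with the true labels. The joint law of $(\sigma,\tau,G)$
is awkward because it has $\P_n(G)$ in the denominator. Multiplying by the
likelihood ratio $Y = \P_n(G)/\P_n'(G)$ replaces that denominator by a product
measure. Summing over $G$ then shows that an overlap $\rho$ is favored by a
factor of at most $e^{t_n n\rho^2/2}$, while its prior probability is at most
$e^{-n\rho^2/2 - n\rho^4/12}$. At the threshold the quadratic terms cancel, and
the quartic term forces $\rho$ to be small. Jensen's inequality removes the
factor $Y$ at no cost, since $\E\log Y \ge 0$.

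These ingredients are known. The change of measure is a form of the planting
trick of Achlioptas and Coja-Oghlan~\cite{AC}, which has been used to bound
posterior overlaps in group testing~\cite{CGHWZ} and for planted
subgraphs~\cite{MNSSZ}. The exponent that appears is the annealed
Franz--Parisi potential (see~\cite{FP}), and the use of Jensen's inequality is
the usual one behind the Donsker--Varadhan formula. For Gaussian models, it is
known from the I-MMSE relation that a subexponential second moment rules out
recovery~\cite{BMVVX,WX}. Our contribution is to combine these ideas into a
direct proof of Theorem~\ref{thm:main}, which is given in
Section~\ref{sec:nonrec}.

\subsubsection{Contiguity}

An upper bound on the second moment of $Y$ gives one direction of contiguity.
For the other, one must show that $Y$ is rarely small under $\P_n'$.
In~\cite{MNS} this is done by small subgraph conditioning, which requires the
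exact limit of the second moment and the joint moments of $Y$ with the cycle
counts. We instead multiply the signal strength by a complex number $z$. The
expectation of $\log|Y_z|$ is subharmonic, vanishes at $0$, and is bounded above
on a disk of radius $r>1$. If it were very negative at $z=1$, then by data
processing it would be very negative on all of $[1,r]$, and the three-lines
theorem forbids this.

The idea of combining a complex second moment with Jensen's formula is due to
Eldar and Mehraban~\cite{EM} and, for spin glasses, to Bencs, Huang, Lee, Liu
and Regts~\cite{BHLLR}; see~\cite{BHLLR2} for sparse graphs. Those works aim
to locate zeros, and~\cite{BHLLR} reweights by a cycle expansion in order to
exclude them. We can tolerate zeros, so no cycles appear. The details are in
Section~\ref{sec:contiguity}.

\section{Non-reconstruction}\label{sec:nonrec}

Let $\P = \curlyG(n,p,q)$, and put
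\[
\bar p = \frac{p+q}{2}, \qquad \delta = \frac{p-q}{2}, \qquad
\gamma = \frac{\delta^2}{\bar p(1-\bar p)} = \frac{t_n}{n}.
\]
Given $\sigma$, the pair $uv$ is an edge with probability
$\bar p + \delta\sigma_u\sigma_v$. Note that $\gamma<1$, because
$|\delta| < \min\{\bar p, 1-\bar p\}$. Let $\P'$ be the Erd\H{o}s--R\'enyi law
with edge probability $\bar p$, and let $\E'$ be its expectation. The overlap
of two labellings is $\rho = \frac1n\sum_u\sigma_u\tau_u$. We write $\E_0$ for
the average over independent uniform $\sigma,\tau\in\{\pm1\}^n$.

We need two standard bounds. The first limits how much the graph can favor a
given overlap.

\begin{lemma}\label{lem:pair}
For all $\sigma$ and $\tau$,
\[
\sum_G \frac{\P(G\mid\sigma)\,\P(G\mid\tau)}{\P'(G)} \le e^{t_n n\rho^2/2}.
\]
\end{lemma}

\begin{proof}
Let $\xi_{uv} = \delta/\bar p$ if $uv$ is an edge of $G$, and
$\xi_{uv} = -\delta/(1-\bar p)$ if it is not. Then
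\begin{equation}\label{eq:product}
\frac{\P(G\mid\sigma)}{\P'(G)} = \prod_{u<v}(1+\sigma_u\sigma_v\xi_{uv}).
\end{equation}
Under $\P'$ the $\xi_{uv}$ are independent, with mean $0$ and variance
$\gamma$. Hence the sum in the lemma equals
\[
\prod_{u<v}(1+\gamma\,\sigma_u\sigma_v\tau_u\tau_v)
\le \exp\Big(\gamma\sum_{u<v}\sigma_u\sigma_v\tau_u\tau_v\Big)
= e^{\gamma(n^2\rho^2-n)/2} \le e^{t_n n\rho^2/2}. \qedhere
\]
\end{proof}

The second says that large overlaps are rare a priori.

\begin{lemma}\label{lem:count}
$\E_0 \exp\big(n\rho^2/2 + n\rho^4/12\big) \le n+1$.
\end{lemma}

\begin{proof}
For $k = 0,\dots,n$, the overlap equals $x = 2k/n-1$ with probability
$2^{-n}\binom nk$. By the binomial theorem,
\[
1 \ge \binom nk\Big(\frac{1+x}{2}\Big)^k\Big(\frac{1-x}{2}\Big)^{n-k}
= 2^{-n}\binom nk e^{nI(x)},
\]
where
\[
I(x) = \frac{1+x}{2}\log(1+x) + \frac{1-x}{2}\log(1-x)
= \sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)} \ge \frac{x^2}{2}+\frac{x^4}{12}.
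\]
So each of the $n+1$ values of $k$ contributes at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Draw $(G,\sigma)$ from $\P$. Given $G$, draw $\tau$ from $\P(\,\cdot\mid G)$,
independently of $\sigma$. By Bayes' rule, the triple $(\sigma,\tau,G)$ has
probability
\[
4^{-n}\,\frac{\P(G\mid\sigma)\,\P(G\mid\tau)}{\P(G)}.
\]
Let $Y = \P(G)/\P'(G)$ and $F = n\rho^4/12 - (t_n-1)n\rho^2/2$. By
Lemmas~\ref{lem:pair} and~\ref{lem:count},
\[
\E\big(Ye^F\big)
= \E_0\bigg(e^F\sum_G\frac{\P(G\mid\sigma)\,\P(G\mid\tau)}{\P'(G)}\bigg)
\le \E_0\, e^{n\rho^2/2+n\rho^4/12} \le n+1.
\]
Jensen's inequality gives $\E\log Y + \E F \le \log(n+1)$. It also gives
$\E\log Y \ge -\log\E(1/Y) = 0$. Therefore $\E F\le\log(n+1)$.

Put $s = \E\rho^2$. Since $s^2\le\E\rho^4$, we have shown that
\[
s^2 \le 6(t_n-1)\,s + \frac{12\log(n+1)}{n}.
\]
For $A,B\ge0$, the inequality $s^2 \le As+B$ implies $s\le A+\sqrt B$. Thus $s$
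is at most the bound claimed in the theorem. Finally, $\sigma$ and $\tau$ are
independent and identically distributed given $G$, so
$\E(\sigma_u\sigma_v\tau_u\tau_v) = \E\,m_{uv}^2$. By symmetry this is the same
for all $u\ne v$, and so
\[
s = \frac1n + \Big(1-\frac1n\Big)\E\,m_{uv}^2 \ge \E\,m_{uv}^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p=a/n$ and $q=b/n$ we have
$t_n = t/(1-\frac{a+b}{2n}) \le 1+O(1/n)$. By Theorem~\ref{thm:finite},
$\E\,m_{uv}^2 = O(\sqrt{(\log n)/n})$. The posterior is invariant under
$\sigma\mapsto-\sigma$, so
\[
\P_n(\sigma_u=+\mid G,\sigma_v=+) = \P_n(\sigma_u=\sigma_v\mid G)
= \frac{1+m_{uv}}{2},
\]
and this tends to $\frac12$ in $L^2$, hence in probability.
\end{proof}

\section{The Contiguity Argument}\label{sec:contiguity}

We now turn to Theorem~\ref{thm:contiguity}, keeping the notation of
Section~\ref{sec:nonrec} with $p=a/n$ and $q=b/n$. Since $t<1$ and $a,b>0$, we
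can fix $r>1$ and $c<1$ with $r^2t<c$ and $r|a-b|<a+b$. Take $n$ large enough
that $r^2t_n\le c$ and $\bar p\pm r\delta\in(0,1)$. For $z\in\C$, define
\[
Y_z(G) = 2^{-n}\sum_\sigma\prod_{u<v}(1+z\,\sigma_u\sigma_v\xi_{uv}).
\]
This is a polynomial in $z$, with $Y_0=1$ and $Y_1=Y$. For real $s\in[0,r]$,
let $\P^s$ be the law of the graph under
$\curlyG(n,\bar p+s\delta,\bar p-s\delta)$. As in~\eqref{eq:product}, we have
$Y_s(G) = \P^s(G)/\P'(G)$.

\subsection{The likelihood ratio on a disk and on a segment}

\begin{lemma}\label{lem:disk}
Let $K = (1-c)^{-1/2}$. If $|z|\le r$, then $\E'|Y_z|^2\le K$.
\end{lemma}

\begin{proof}
Since $|z|^2\gamma \le c/n<1$, the computation in Lemma~\ref{lem:pair} gives
\[
\E'|Y_z|^2 = \E_0\prod_{u<v}\big(1+|z|^2\gamma\,\sigma_u\sigma_v\tau_u\tau_v\big)
\le \E_0\,e^{cn\rho^2/2}.
\]
Let $Z$ be an independent standard Gaussian. As $\cosh x\le e^{x^2/2}$,
\[
\E_0\,e^{cn\rho^2/2} = \E_Z\E_0\,e^{\sqrt{cn}\,\rho Z}
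= \E_Z\cosh^n\big(\sqrt{c/n}\,Z\big) \le \E_Z\,e^{cZ^2/2} = K. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:segment}
If $1\le s\le r$, then $\E'\log Y_s \le -D(\P'\|\P)$.
\end{lemma}

\begin{proof}
Consider the Markov kernel that acts independently on each pair of vertices,
keeping its state with probability $1/s$ and otherwise resampling it with edge
probability $\bar p$. This kernel preserves $\P'$. It turns the edge probability
$\bar p+s\delta\sigma_u\sigma_v$ into $\bar p+\delta\sigma_u\sigma_v$, so it
sends $\P^s$ to $\P$. A Markov kernel cannot increase relative entropy, and
hence $D(\P'\|\P)\le D(\P'\|\P^s) = -\E'\log Y_s$.
\end{proof}

\subsection{From the segment to the origin}

The last ingredient is a case of the classical two-constants theorem
(see~\cite{Ransford}). We include a proof, which is the usual three-lines
argument after a change of variable.

\begin{lemma}\label{lem:three-lines}
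Let $h$ be subharmonic on $\C$, and let $m$ and $M$ be real numbers such that
$h\le M$ on the disk $\{|z|\le r\}$ and $h\le m$ on the segment $[1,r]$. Then
\[
h(0)\le(1-\alpha)m+\alpha M, \qquad\text{where }
\alpha = \frac2\pi\arccos\frac{r-1}{r+1}\in(0,1).
\]
\end{lemma}

\begin{proof}
Let $\kappa=\frac{r-1}{r+1}$ and
\[
\phi(w) = r\,\frac{\cos w-\kappa}{\cos w+\kappa}.
\]
On the strip $S=\{w=x+iy : 0\le x\le\pi/2\}$ we have
$\Re\cos w=\cos x\cosh y\ge0$. So $\phi$ is holomorphic on a neighborhood of
$S$, and $|\phi|\le r$ on $S$. When $x=0$ we have $\cos w = \cosh y\ge1$, and so
$\phi(w)\in[1,r]$. For $\epsilon>0$, the function
\[
h(\phi(w)) - \Big(1-\frac{2x}{\pi}\Big)m - \frac{2x}{\pi}M
+ \epsilon\Big(x^2-y^2-\frac{\pi^2}{4}\Big)
\]
is subharmonic near $S$. It is at most $0$ on both edges of $S$, and it tends to
$-\infty$ uniformly in $S$ as $|y|\to\infty$. By the maximum principle on tall
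rectangles, it is at most $0$ throughout $S$. Evaluate it at $w=\alpha\pi/2$,
where $\phi(w)=0$, and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contiguity}]
By Jensen's inequality and Lemma~\ref{lem:disk},
\[
D(\P\|\P') = \E\log Y\le\log\E Y = \log\E'Y^2\le\log K.
\]
For the other direction, let $h(z)=\E'\log|Y_z|$. This is a finite convex
combination of logarithms of moduli of nonzero polynomials, so it is
subharmonic, and $h(0)=0$. Lemma~\ref{lem:disk} and Jensen's inequality give
$h\le\frac12\log K$ on $\{|z|\le r\}$, and Lemma~\ref{lem:segment} gives
$h\le-D(\P'\|\P)$ on $[1,r]$. By Lemma~\ref{lem:three-lines},
\[
D(\P'\|\P)\le\frac{\alpha}{2(1-\alpha)}\log K.
\]
Neither $\alpha$ nor $K$ depends on $n$, so both relative entropies are bounded.

For laws $\mu,\nu$ and an event $A$, data processing applied to the indicator
of $A$ gives $D(\mu\|\nu)\ge\mu(A)\log(1/\nu(A))-\log2$. It follows that
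$\P_n(A_n)\to0$ exactly when $\P_n'(A_n)\to0$, which is mutual contiguity.

Finally, choose $(\tilde a,\tilde b)\ne(a,b)$ in the same range of parameters
with $\tilde a+\tilde b=a+b$. The two planted models are both mutually
contiguous with $\P_n'$, and hence with each other. An estimator that converges
in probability to $(a,b)$ under the first therefore converges to $(a,b)$ under
the second, and is not consistent there.
\end{proof}

\section{Open problems}

The method leaves two questions. First, at $t=1$ we obtain
$\E\,m_{uv}^2=O(\sqrt{(\log n)/n})$, and we have no matching lower bound. Can
the true order be found by an equally elementary argument?

Second, the change of measure in Section~\ref{sec:nonrec} makes sense for any
number of classes. With three or more classes, however, the second moment is
already exponentially large somewhere below the reconstruction
threshold~\cite{BMNN,MSS2}. It would be interesting to know whether a truncated
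version of the argument can reach that threshold.

\end{document}
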